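\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathbb{D}^2}
\newcommand{\bp}{\vec{\Phi}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bL}{\vec{L}}
\newcommand{\bn}{\vec{n}}
\newcommand{\bh}{\vec{h}}
\newcommand{\bW}{\vec{\mathcal{W}}}
\newcommand{\pro}{\pi_{\vec n}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\np}{\nabla^\perp}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A Short Proof of the Limit Theorem for\\
Local Palais-Smale Sequences\\ of the Willmore Functional}
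\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Bernard and Rivi\`ere proved that the limit of a local Palais-Smale sequence
for the Willmore functional is smooth and solves the conformal Willmore
equation. We give a short proof, in every codimension. In the Clifford algebra
of $\R^m$, the conservation laws for dilations and rotations form a single law,
whose potential solves a linear equation with a divergence-free drift in $L^2$.
Regularity follows by inverting a small perturbation of the Laplacian. The
proof uses no Wente-type inequality, no Hardy space and no Morrey decay.

\section{Introduction}

\subsection{The Willmore Functional and the Willmore Equation}

Let $\bp$ be a smooth conformal immersion of the unit disk $\di$ into $\R^m$,
$m\ge3$, so that
\begin{equation}\label{conf}
\p_i\bp\cdot\p_j\bp=e^{2\la}\delta_{ij}.
\end{equation}
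We write $\bn$ for its Gau\ss\ map and $\pro$ for the projection onto the
normal space; further notation is collected in Section~\ref{s:not}. Put
\[
\bh_{ij}=e^{-2\la}\pro\,\p_{ij}\bp,\qquad
\bH=\tfrac12(\bh_{11}+\bh_{22}),\qquad
\bH_0=\tfrac12(\bh_{11}-\bh_{22})+i\,\bh_{12}.
\]
Differentiating \eqref{conf} shows that $\Delta\bp$ is normal, hence
$\Delta\bp=2e^{2\la}\bH$. The Willmore functional is $\int|\bH|^2e^{2\la}dx$.
Its Euler-Lagrange equation \cite{We} is $\bW=0$, where
\[
\bW:=\Delta_\perp\bH+\sum_{i,j}(\bH\cdot\bh_{ij})\,\bh_{ij}-2|\bH|^2\bH,
\qquad
\Delta_\perp\bH:=e^{-2\la}\pro\dv(\pro\nabla\bH).
\]

\subsection{Weak Immersions and Conservation Laws}

The expression $\bW$ is cubic in the curvature, which the energy controls only
in $L^2$. Rivi\`ere \cite{Ri1} overcame this by writing the equation as
$\dv Q=0$, with
\[
Q:=\nabla\bH-3\,\pro\nabla\bH+\star(\np\bn\wedge\bH).
\]
This makes sense in the following class.

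\begin{Dfi}
Let $X=W^{2,2}\cap W^{1,\infty}(\di)$. A \emph{conformal weak immersion} is a
map $\bp\in X$ with values in $\R^m$ which satisfies \eqref{conf} almost
everywhere, with $\la\in L^\infty(\di)$.
\end{Dfi}

For such a map, $\pro\nabla\bH$ means $\nabla\bH-(\nabla\pro)\bH$. A direct
computation (Lemma~\ref{l:Q}) gives
\begin{equation}\label{QP}
Q=-2\nabla\bH+P,\qquad
P_j=2|\bH|^2\p_j\bp-4\sum_i(\bH\cdot\bh_{ij})\,\p_i\bp\ \in L^1(\di).
\end{equation}
Rivi\`ere also found that if $Q=\np\bL$, then two more conservation laws hold:
\begin{equation}\label{sys}
\left\{\begin{array}{rcl}
\nabla\bp\cdot\np\bL&=&0\\[.5ex]
\nabla\bp\wedge\np\bL&=&-2\,\nabla\bp\wedge\nabla\bH.
\end{array}\right.
\end{equation}
They express the invariance of the energy under dilations and rotations
\cite{Be}. For $\bL\in L^1_\loc$ the three products are read, as usual, as the
distributions $-\dv(\np\bp\cdot\bL)$, $-\dv(\np\bp\wedge\bL)$ and
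$\dv(\nabla\bp\wedge\bH)$.

Bernard and Rivi\`ere \cite{BR} showed that \eqref{sys} holds for limits of
Palais-Smale sequences and that it forces smoothness. Their regularity proof
starts from the second-order system of \cite{Ri1} for two potentials $S$ and
$\vec R$. It applies two Wente-type inequalities in Lorentz spaces, iterates
them to obtain Morrey decay, and concludes with Adams' estimate for Riesz
potentials \cite{Ad}. Integrability by compensation and Morrey decay also drive
the proof in the lecture notes \cite[Theorem VII.16]{Ri2}. The survey \cite{LMR}
notes that a theorem of Bourgain and Brezis \cite{BB} places $\bL$ in $L^2$,
and proves regularity without conformal coordinates. The recent extension to
higher dimensions \cite{La} again passes through Morrey decay and Adams'
estimate. For $m\le4$, Ogilvie and Schmidt \cite{OS} obtain the smoothness of
minimizers in a conformal class from a quaternionic function theory with $L^2$
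potentials.

The present proof rests on two observations. First, if $S$ and $\vec R$ are
combined into one Clifford-valued map $U$, their system is obtained by one
multiplication, and it is linear in $U$. Second, $U$ lies in $L^4$. At this
exponent the linear equation can be treated with the H\"older, Sobolev and
Calder\'on-Zygmund inequalities alone (Lemma~\ref{l:drift}). This replaces the
whole chain of compensation estimates. The passage to the limit needs only one
test function.

Several ingredients come from earlier work. The potentials, and the first-order
relation between them, are due to Rivi\`ere \cite{Ri1}. Writing conformality as
a Cauchy-Riemann equation with a variable complex structure is the starting
point of quaternionic surface theory \cite{BFLPP}, where the one-step B\"acklund
transform is a close relative of $U$; for a Clifford version see \cite{Mo}.
Proving regularity by local solvability and uniqueness is a standard device.
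A locally invertible operator already appears in \cite{Ri1}, and equations with
$L^2$ drifts are studied for instance in \cite{Kw}. Our identification of the
multiplier $f$ is a condensed form of the computation in \cite{BR}.

\section{Main Results}

\subsection{Local Palais-Smale Sequences}

\begin{Dfi}
A sequence $(\bp_k)$ of conformal weak immersions is \emph{locally
Palais-Smale} if $\|\bp_k\|_X+\|\la_k\|_{L^\infty}$ is bounded and
$\dv Q_k\to0$ in $X'$.
\end{Dfi}

We use the last condition only in the following form: there are
$\varepsilon_k\to0$ with
\begin{equation}\label{ps}
\Big|\int_{\di}2\,\Delta\xi\,\bH_k+\nabla\xi\cdot P_k\Big|
\le\varepsilon_k\|\xi\|_X
\qquad\text{for all }\xi\in C_c^\infty(\di).
\end{equation}

\begin{Rm}
The bound on $\la_k$ is not displayed in the definition in the arXiv version of
\cite{BR}, but the proof there uses it. It cannot be omitted: the flat disks
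$z\mapsto(z/k,0)$ meet the other conditions and converge to a constant.
\end{Rm}

\begin{Th}[Bernard-Rivi\`ere]\label{t:ps}
Every local Palais-Smale sequence has a subsequence which converges, uniformly
and weakly in $W^{2,2}$, to a conformal weak immersion $\bp$. There is
$\bL\in L^{2,\infty}(\di,\R^m)$ such that \eqref{sys} holds.
\end{Th}

\subsection{The Conformal Willmore Equation}

The \emph{conformal Willmore equation} is
\begin{equation}\label{cw}
\bW=e^{-2\la}\re(f\bH_0),\qquad f:\di\to\C\ \text{ holomorphic}.
\end{equation}
The function $f$ is the Lagrange multiplier for the constraint of a fixed
conformal structure \cite{BPP}.

\begin{Th}[Bernard-Rivi\`ere]\label{t:cw}
Let $\bp$ be a conformal weak immersion.
\begin{itemize}
\item[(i)] If \eqref{sys} holds for some $\bL\in L^{4/3}_\loc(\di,\R^m)$, then
$\bp$ and $\bL$ are smooth in $\di$, and $\bp$ solves \eqref{cw} for some $f$.
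\item[(ii)] If $\bp$ is smooth in $\di$ and solves \eqref{cw}, then \eqref{sys}
holds for some $\bL\in C^\infty(\di,\R^m)$. If $f\in L^1(\di)$, one can take
$\bL\in L^{2,\infty}(\di,\R^m)$.
\end{itemize}
\end{Th}

Since $L^{2,\infty}(\di)\subset L^{4/3}(\di)$, the two theorems give the main
result of \cite{BR}.

\begin{Co}
The limit of a local Palais-Smale sequence is smooth and solves the conformal
Willmore equation.
\end{Co}

\begin{Rm}
The smallness of $\int|\nabla\bn|^2$ assumed in \cite{BR} is not needed. Part
(i) is local, so $\la\in L^\infty_\loc$ would suffice there. In \cite{BR} the
converse is stated with $\bL\in L^{2,\infty}(\di)$ for all $f$, and is justified
for $f=0$. Part (ii) covers that case, and gives the statement for all $f$ on
every smaller disk. Up to the boundary it is false for general $f$; see
Section~\ref{s:ex}.
\end{Rm}

\section{Proofs of the Theorems}

Juxtaposition of vectors denotes their product in the Clifford algebra of
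$\R^m$ \cite[I.1]{LM}. This is the space $\bigwedge\R^m$ with an associative
product, of which we need two properties: $uv=-u\cdot v+u\wedge v$ for vectors
$u,v$, and the product of mutually orthogonal vectors is their wedge product. We
write $[a]_r$ for the part of $a$ of degree $r$.

Since $\bH$ is normal, the two lines of \eqref{sys} are the parts of degree $0$
and $2$ of the single equation
\begin{equation}\label{law}
\dv\big(\np\bp\,\bL-2\,\nabla\bp\,\bH\big)=0.
\end{equation}
The matrix $(\bH\cdot\bh_{ij})$ is symmetric with trace $2|\bH|^2$. Hence
\eqref{QP} gives $\nabla\bp\,P=(-4+8)e^{2\la}|\bH|^2$. As
$\Delta\bp\,\bH=-2e^{2\la}|\bH|^2$, every conformal weak immersion satisfies
\begin{equation}\label{cancel}
2\,\Delta\bp\,\bH+\nabla\bp\,P=0\qquad\text{almost everywhere}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:ps}}

Pass to a subsequence such that $\bp_k\to\bp$ uniformly and weakly in $W^{2,2}$,
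and $\nabla\bp_k\to\nabla\bp$ in $L^2$ and almost everywhere. Then $\bp$ is a
conformal weak immersion, and $e^{-2\la_k}\to e^{-2\la}$ boundedly almost
everywhere. Therefore $\bH_k=\frac12e^{-2\la_k}\Delta\bp_k\rightharpoonup\bH$ in
$L^2$. The $P_k$ are bounded in $L^1$, so we may assume that they converge
weakly-$*$ to a finite measure $\mu$ on $\di$. By \eqref{ps}, the distribution
$\lim Q_k=\mu-2\nabla\bH$ is divergence-free. Thus
\begin{equation}\label{mu}
\mu=\np\bL+2\nabla\bH
\end{equation}
for some distribution $\bL$, and $\bL\in L^{2,\infty}(\di)$ by
Lemma~\ref{l:L}.

By mollification, \eqref{ps} holds for all compactly supported $\xi\in X$. By
linearity it holds, up to a constant factor, for $\R^m$-valued $\xi$ and Clifford
products. Take $\xi=\varphi\,\bp_k$ with $\varphi\in C_c^\infty(\di)$; these maps
are bounded in $X$. The terms in which $\varphi$ is not differentiated cancel by
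\eqref{cancel}, and we are left with
\[
\int2\big(\Delta\varphi\,\bp_k+2\nabla\varphi\cdot\nabla\bp_k\big)\bH_k
+\int\bp_k\,(\nabla\varphi\cdot P_k)\ \longrightarrow\ 0.
\]
Each integrand is a strongly convergent factor times a weakly convergent one, so
\[
\int2\big(\Delta\varphi\,\bp+2\nabla\varphi\cdot\nabla\bp\big)\bH
+\int\bp\,(\nabla\varphi\cdot d\mu)=0.
\]
On the other hand, \eqref{mu} gives
\[
\int\bp\,(\nabla\varphi\cdot d\mu)
=-\int(\nabla\varphi\cdot\np\bp)\,\bL
-\int2\big(\Delta\varphi\,\bp+\nabla\varphi\cdot\nabla\bp\big)\bH.
\]
Indeed, this holds with $\bp$ replaced by its mollifications, which converge
locally uniformly and in $W^{1,4}_\loc$. The last two identities yield
$\int\nabla\varphi\cdot(2\nabla\bp\,\bH-\np\bp\,\bL)=0$, which is \eqref{law}.
\qed

\subsection{Proof of Theorem~\ref{t:cw}}

\subsubsection{Regularity}

The analytic input is the following linear fact.

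\begin{Lma}\label{l:drift}
Let $b=(b_1,b_2)$ be a pair of $N\times N$ matrices with entries in $L^2(\di)$
and $\dv b=0$. If $U\in W^{1,4/3}_\loc(\di,\R^N)$ solves $\Delta U+\dv(bU)=0$,
then $U\in W^{1,4}_\loc$.
\end{Lma}

\begin{proof}
Recall that $W^{1,4/3}\subset L^4$ in dimension two. For a disk $B\Subset\di$
let $E=W^{2,4/3}\cap W^{1,4/3}_0(B,\R^N)\subset W_0^{1,4}$. The Laplacian is an
isomorphism from $E$ onto $L^{4/3}(B)$ \cite[Theorem 9.15]{GT}, so
$\|\nabla v\|_{4}\le C_0\|\Delta v\|_{4/3}$ on $E$. By scaling, $C_0$ does not
depend on $B$. H\"older's inequality gives
\[
\|b\,\nabla v\|_{4/3}\le C_0\|b\|_{L^2(B)}\|\Delta v\|_{4/3},
\]
and likewise for the transposed pair $b^t$. Around any given point, choose $B$
so small that $C_0\|b\|_{L^2(B)}<1$. By the Neumann series,
\[
\mathcal A=\Delta+b\,\nabla\qquad\text{and}\qquad
\mathcal A^*=\Delta-b^t\,\nabla
\]
are both isomorphisms from $E$ onto $L^{4/3}(B)$.

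Let $\eta\in C_c^\infty(B)$ and $w=\eta U\in L^4$. Then
\[
\Delta w+\dv(bw)=F:=2\nabla\eta\cdot\nabla U+(\Delta\eta)U+(\nabla\eta\cdot b)U
\ \in L^{4/3}(B).
\]
Since $w$ has compact support and smooth maps are dense in $W^{2,4/3}(B)$, we
have $\int w\cdot\mathcal A^*\psi=\int F\cdot\psi$ for all $\psi\in E$. Now let
$v\in E$ solve $\mathcal Av=F$. The products $v^\beta\psi^\alpha$ lie in
$W_0^{1,2}(B)$ and $\dv b=0$, so integration by parts gives
$\int v\cdot\mathcal A^*\psi=\int F\cdot\psi$ as well. Thus $w-v\in L^4$
annihilates $\mathcal A^*E=L^{4/3}$. Hence $\eta U=v\in W^{1,4}$.
\end{proof}

Let $\bp$ and $\bL$ be as in (i). By \eqref{law} there is
$U\in W^{1,4/3}_\loc(\di,\bigwedge\R^m)$ with
\begin{equation}\label{U}
\np U=\np\bp\,\bL-2\,\nabla\bp\,\bH,
\qquad\text{that is,}\qquad
\nabla U=\nabla\bp\,\bL+2\,\np\bp\,\bH.
\end{equation}
(In the notation of \cite{BR}, $U=\vec R-S$.) Consider the unit tangent bivector
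\[
T=|\p_1\bp|^{-2}\,\p_1\bp\,\p_2\bp\ \in W^{1,2}\cap L^\infty.
\]
It satisfies $T^2=-1$, $T\p_1\bp=\p_2\bp$ and $T\p_2\bp=-\p_1\bp$. In other
words, $T\np\bp=\nabla\bp$ and $T\nabla\bp=-\np\bp$. Multiplying the first
equation in \eqref{U} on the left by $T$ therefore produces the second:
\[
\nabla U=T\,\np U=\np(TU)-(\np T)\,U.
\]
Taking the divergence, we find $\Delta U+\dv\big((\np T)U\big)=0$.
Lemma~\ref{l:drift} applies, with $b$ the left multiplication by $\np T$, and
gives $\nabla U\in L^4_\loc$.

To return to $\bp$, note that \eqref{U} implies
\begin{equation}\label{back}
\p_1\bp\,\p_1U=-e^{2\la}\bL-T\Delta\bp.
\end{equation}
The last term has degree $3$, because $\Delta\bp$ is normal. Hence
\begin{equation}\label{boot}
\Delta\bp=T\,[\p_1\bp\,\p_1U]_3,\qquad \Delta U=-\np T\,\nabla U.
\end{equation}

The rest is interior $L^p$ theory for the Laplacian, and all spaces below are
local. From $\nabla U\in L^4$ and \eqref{boot} we get in turn $\bp\in W^{2,4}$,
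$\Delta U\in L^2$, and then $U\in W^{1,p}$ and $\bp\in W^{2,p}$ for all
$p<\infty$. Suppose that $U\in W^{k,p}$ and $\bp\in W^{k+1,p}$ for some $k\ge1$
and all $p<\infty$. Since $|\p_1\bp|$ is bounded below, $T\in W^{k,p}$. The second
equation in \eqref{boot} then gives $U\in W^{k+1,p}$, and the first gives
$\bp\in W^{k+2,p}$. So $U$ and $\bp$ are smooth, and so is $\bL$ by \eqref{back}.

\subsubsection{Conformal Willmore Equation}

Let $\bp$ and $\bL$ be smooth, and put $Y=\np\bL-Q$. By \eqref{QP} and
\eqref{cancel}, the left-hand side of \eqref{law} equals $-\nabla\bp\,Y$. So
\eqref{sys} is equivalent to
\[
\nabla\bp\wedge Y=0\qquad\text{and}\qquad\nabla\bp\cdot Y=0.
\]
The first condition says that $Y_j=\sum_iy_{ij}\p_i\bp$ with a symmetric matrix
$(y_{ij})$. The second says that this matrix is trace-free. With
$f=e^{2\la}(y_{11}-iy_{12})$, the system \eqref{sys} is thus equivalent to
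\begin{equation}\label{Y}
Y_z:=\tfrac12(Y_1-iY_2)=f\,e^{-2\la}\,\pb\bp
\qquad\text{for some smooth }f:\di\to\C.
\end{equation}
By Lemma~\ref{l:W}, any pair $Y$ of the form \eqref{Y} satisfies
\begin{equation}\label{div}
\dv(Q+Y)=4e^{-2\la}\re\big(\pb f\,\pb\bp\big)
+2\big(\re(f\bH_0)-e^{2\la}\bW\big).
\end{equation}
The first term on the right is tangential and vanishes only where $\pb f=0$. The
second term is normal.

In case (i), $Q+Y=\np\bL$ is divergence-free. Both terms therefore vanish, which
is \eqref{cw}.

In case (ii), define $Y$ by \eqref{Y}. Then \eqref{div} shows that $Q+Y=\np\bL$
for a smooth $\bL$, and this $\bL$ solves \eqref{sys}. If $f\in L^1(\di)$, then
$\np\bL+2\nabla\bH=P+Y\in L^1(\di)$, and Lemma~\ref{l:L} gives
$\bL\in L^{2,\infty}(\di)$.
\qed

\appendix
\section{Appendix}

\subsection{Notational Conventions}\label{s:not}

We use $\nabla=(\p_1,\p_2)$ and $\np=(-\p_2,\p_1)$. A product of two pairs is
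summed over the index:
\[
A\cdot B=\sum_jA_j\cdot B_j,\qquad A\wedge B=\sum_jA_j\wedge B_j,\qquad
AB=\sum_jA_jB_j.
\]
For scalar $\varphi$ we write $\nabla\varphi\cdot A=\sum_j\p_j\varphi\,A_j$. The
Gau\ss\ map is the unit normal $(m-2)$-vector for which
$\star(\bn\wedge\p_1\bp)=\p_2\bp$ and $\star(\bn\wedge\p_2\bp)=-\p_1\bp$.

We set $z=x_1+ix_2$, $\p=\frac12(\p_1-i\p_2)$ and $\pb=\frac12(\p_1+i\p_2)$. The
dot product is extended complex-bilinearly, and $\bH_0^*$ is the conjugate of
$\bH_0$. For a real pair $A$ we put $A_z=\frac12(A_1-iA_2)$, so that
$\dv A=4\re\pb A_z$.

\subsection{A Lorentz Space Estimate}

Lorentz spaces enter only through the statement $\bL\in L^{2,\infty}$. We use
that $L^{2,1}\subset L^2$, that $C_c^\infty$ is dense in $L^{2,1}$, and that
$L^{2,\infty}$ is the dual of $L^{2,1}$ \cite{Hu}.

\begin{Lma}\label{l:L}
Let $L$ be a distribution on $\di$. If $\p_1L$ and $\p_2L$ are sums of a finite
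measure and of first derivatives of $L^2(\di)$ functions, then
$L\in L^{2,\infty}(\di)$.
\end{Lma}

\begin{proof}
Fix $\theta\in C_c^\infty(\di)$ with $\int\theta=1$. For $g\in C_c^\infty(\di)$
with $\int g=0$, Bogovskii's formula
\[
V(x)=\int_{\di}g(y)\,(x-y)\int_1^\infty\theta\big(y+r(x-y)\big)\,r\,dr\,dy
\]
defines $V\in C_c^\infty(\di,\R^2)$ with $\dv V=g$ and
$\|\nabla V\|_2\le C\|g\|_2$ \cite[Lemma III.3.1]{Ga}. Only $r\le2/|x-y|$
contributes, so the kernel is at most $C|x-y|^{-1}$. As
$|x|^{-1}\in L^{2,\infty}$, we have $\|V\|_\infty\le C\|g\|_{L^{2,1}}$. Hence
\[
|\langle L,g\rangle|=|\langle\nabla L,V\rangle|
\le C\big(\|V\|_\infty+\|\nabla V\|_2\big)\le C\|g\|_{L^{2,1}}.
\]
For general $g$, apply this to $g-\theta\int g$. It follows that $L$ is a bounded
functional on $L^{2,1}$.
\end{proof}

\subsection{Two Identities}

The following formulas are known \cite{Ri1}. We prove them to keep the paper
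self-contained.

\begin{Lma}\label{l:Q}
Every conformal weak immersion satisfies \eqref{QP}.
\end{Lma}

\begin{proof}
Write $k_{ij}=\bH\cdot\bh_{ij}$. For a constant vector $v$ we have
\[
\pro v=v-e^{-2\la}\sum_i(v\cdot\p_i\bp)\,\p_i\bp,\qquad \bn\wedge\pro v=0.
\]
Differentiate both relations, and then put $v=\bH(x)$. This gives
\begin{equation}\label{wein}
(\p_j\pro)\bH=-\sum_ik_{ij}\,\p_i\bp,\qquad
\p_j\bn\wedge\bH=\sum_ik_{ij}\,\bn\wedge\p_i\bp.
\end{equation}
Thus $\star(\p_j\bn\wedge\bH)=k_{1j}\p_2\bp-k_{2j}\p_1\bp$. Since
$k_{11}+k_{22}=2|\bH|^2$, the $j$-th component of $\star(\np\bn\wedge\bH)$ is
$2|\bH|^2\p_j\bp-\sum_ik_{ij}\p_i\bp$. Adding
$\p_j\bH-3\pro\p_j\bH=-2\p_j\bH-3\sum_ik_{ij}\p_i\bp$ gives \eqref{QP}.
\end{proof}

\begin{Lma}\label{l:W}
If $\bp$ is smooth, then $\dv Q=-2e^{2\la}\bW$, and for every smooth
$f:\di\to\C$,
\begin{equation}\label{f}
\pb\big(fe^{-2\la}\pb\bp\big)=e^{-2\la}\,\pb f\,\pb\bp+\tfrac12f\bH_0.
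\end{equation}
\end{Lma}

\begin{proof}
We have $\p\pb\bp=\frac12e^{2\la}\bH$. Differentiating $\pb\bp\cdot\pb\bp=0$ and
$\p\bp\cdot\pb\bp=\frac12e^{2\la}$ gives
\begin{equation}\label{gauss}
\pb^2\bp=2\,\pb\la\,\pb\bp+\tfrac12e^{2\la}\bH_0,
\end{equation}
which implies \eqref{f}. Applying $\pro\pb$ to the conjugate of \eqref{gauss}
gives the Codazzi equation $\pro\pb(e^{2\la}\bH_0^*)=e^{2\la}\vec N$, where
$\vec N=\pro\p\bH$. So $g=e^{2\la}\bH\cdot\bH_0^*$ satisfies
\begin{equation}\label{cod}
e^{-2\la}\,\pb g=\overline{\vec N\cdot\bH_0}+\vec N\cdot\bH.
\end{equation}
By \eqref{QP} and \eqref{wein}, $Q_z=-2(\vec N+ge^{-2\la}\pb\bp)$. Since $\vec N$
is normal, the tangential part of $\pb\vec N$ is
$-(\vec N\cdot\bH_0)\,\p\bp-(\vec N\cdot\bH)\,\pb\bp$. By \eqref{f} and
\eqref{cod}, the tangential terms in $\dv Q=4\re\pb Q_z$ cancel. What remains is
\[
\dv Q=-8\re\big(\pro\pb\vec N+\tfrac12g\bH_0\big)
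=-2e^{2\la}\Big(\Delta_\perp\bH+2\re\big((\bH\cdot\bH_0^*)\bH_0\big)\Big).
\]
Splitting $(\bh_{ij})$ into its trace and trace-free parts shows that the last
bracket is $\bW$.
\end{proof}

\subsection{The Converse up to the Boundary}\label{s:ex}

This section is not used in the proofs. It shows that the last assertion of
Theorem~\ref{t:cw}(ii) needs a condition on $f$. The map
\[
\vec\Psi(s+it)=(s+2-2\tanh s,\ t,\ 2\sech s)
\]
is the cylinder over a unit-speed curve of curvature $\kappa=2\sech s$. Here
$\la=0$ and $\bH=\bH_0=\frac\kappa2\vec\nu$ for a unit normal $\vec\nu$. The
relation $\kappa''+\frac12\kappa^3=\kappa$ gives $\bW=\bH_0$, so a holomorphic $f$
satisfies \eqref{cw} exactly when $\re f=1$. For large $R$ and $z\in\di$, let
\[
\omega=\frac R{1-z},\qquad w=\omega+\sqrt\omega,\qquad
\bp=\frac{\vec\Psi(w)}{|\vec\Psi(w)|^2}.
\]
Equation \eqref{cw} is invariant under inversions, with the same $f$, and $f$
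transforms as a quadratic differential \cite{BPP}. Hence $\bp$ solves \eqref{cw}
exactly when $\re(f/w'^2)=1$. Every such $f$ satisfies
$|f|\ge|w'|^2\ge|1-z|^{-4}$.

Since $\re w\ge|\omega/2|^{1/2}$, the map $\bp$ differs from the planar map
$(1/\bar w,0)$ by a term whose derivatives of all orders vanish to infinite order
at $z=1$. Moreover $1/w=\zeta/(1+\sqrt\zeta)$ with $\zeta=(1-z)/R$. So $\bp$ is a
conformal weak immersion, $|\nabla^2\bp|\le C|1-z|^{-1/2}$, $Q$ is bounded, and
$\int|\nabla\bn|^2\to0$ as $R\to\infty$.

Suppose that some $\bL\in L^{2,\infty}(\di)$ solved \eqref{sys}. By
Theorem~\ref{t:cw}(i) and \eqref{Y}, the function
$f=-2(i\p\bL+Q_z)\cdot\p\bp$ would be a multiplier. Average it against a radial
bump function on the disk of radius $\rho$ about $1-2\rho$, and integrate by
parts. This gives $|f(1-2\rho)|\le C(1+\rho^{-3}\|\bL\|_{L^1})$, which contradicts
$|f(1-2\rho)|\ge(2\rho)^{-4}$ for small $\rho$.

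\end{document}
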